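\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\bp}{{\mathbf p}}
\newcommand{\bq}{{\mathbf q}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\bw}{{\mathbf w}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\by}{{\mathbf y}}
\newcommand{\bA}{{\mathbf A}}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\depth}{depth}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
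\newtheorem{example}[theorem]{Example}

\title[$\Delta$-Normal Configurations and Half-Open Cones]
{Initial Ideals of $\Delta$-Normal Configurations:\\
A Short Proof via Half-Open Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
O'Shea and Thomas proved that the toric ideal of a $\Delta$-normal
configuration of rank $d$ has a Cohen-Macaulay initial ideal supported on
$\Delta$, which is generated in degree at most $d$ if the configuration is
graded. We give a short, self-contained proof of both statements. We order
the cones of $\Delta$ using a generic vector and assign to each standard
monomial the first cone that contains its multidegree. This assignment is
monotone under divisibility, and each of its fibers spans a free module
over a polynomial ring in $d$ variables. Both statements follow quickly
from these two properties.
\end{abstract}

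\maketitle

\section{Introduction}

Let $\A = \{\ba_1, \ldots, \ba_n\} \subset \Z^d$ be the set of columns of a
matrix $\bA$ of rank $d \geq 1$, and let $R = \K[x_1, \ldots, x_n]$ for an
arbitrary field $\K$. The binomials $\bx^\bu - \bx^\bv$ with
$\bA\bu = \bA\bv$ generate the \emph{toric ideal} $I_\A \subset R$. We write
$\N\A$, $\Z\A$ and $\cone(\A)$ for the semigroup, group and convex cone
generated by $\A$. One calls $\A$ \emph{normal} when
$\N\A = \cone(\A) \cap \Z\A$, and \emph{graded} when some linear form takes
the value $1$ on all of $\A$. Normality makes $R/I_\A$ Cohen-Macaulay
\cite{hochster}, and in the graded case it also bounds the degrees of the
minimal generators of $I_\A$ by $d$ \cite[Thm.~13.14]{stu}. Sturmfels posed
the corresponding problems for initial ideals (see \cite[\S 1]{ot}).

\begin{question}
Does the toric ideal of every normal configuration have a Cohen-Macaulay
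monomial initial ideal?
\end{question}

\begin{conjecture}
The toric ideal of a graded normal configuration of rank $d$ has a
Gr\"obner basis of degree at most $d$.
\end{conjecture}

O'Shea and Thomas \cite{ot} solved both problems for a class of
configurations introduced by Ho\c{s}ten and Thomas \cite{ht}. Let $\Delta$
be a triangulation of $\A$ with facets
$\sigma_1, \ldots, \sigma_s \subseteq \{1, \ldots, n\}$. Thus each
$\{\ba_i : i \in \sigma_k\}$ is a basis of $\R^d$, and the cones $C_k$
spanned by these bases cover $\cone(\A)$ and meet in common faces. The
triangulation is \emph{regular} if there are $\bw \in \R^n$ and
$\by_1, \ldots, \by_s \in \R^d$ with
\begin{equation} \label{regular}
\by_k \cdot \ba_j = w_j \ \text{ for } j \in \sigma_k, \qquad
\by_k \cdot \ba_j < w_j \ \text{ for } j \notin \sigma_k .
\end{equation}
The \emph{Stanley-Reisner ideal} of $\Delta$ is $P_1 \cap \cdots \cap P_s$,
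where $P_k := \langle x_j : j \notin \sigma_k \rangle$. For every term order
$\succ$, the radical of $\ini_\succ(I_\A)$ is the Stanley-Reisner ideal of a
regular triangulation, denoted $\Delta_\succ$ \cite[Thm.~8.3]{stu}.

\begin{definition}
Let $\Delta$ be a regular triangulation of $\A$. Then $\A$ is
\textbf{$\Delta$-normal} if $\N(\A \cap C_k) = C_k \cap \Z\A$ for
$k = 1, \ldots, s$.
\end{definition}

In Sections~\ref{cmsection} and \ref{degsection} we reprove the two main
results of \cite{ot}.

\vspace{.2cm}

\noindent \textbf{Theorem~\ref{cm}.} If $\A$ is $\Delta$-normal, then for a
suitable term order $\succ$ we have $\Delta_\succ = \Delta$ and
$R/\ini_\succ(I_\A)$ is Cohen-Macaulay.

\vspace{.2cm}

\noindent \textbf{Theorem~\ref{bound}.} If $\A$ is also graded, then every
binomial in the reduced Gr\"obner basis of $I_\A$ for the same term order
has degree at most $d$.

\vspace{.2cm}

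The proofs in \cite{ot} start from the standard pairs of an initial ideal
constructed in \cite[Thm.~4.7]{ht}. Shellings of stars in $\Delta$ convert
these pairs into a Stanley decomposition, which is then sorted into a Stanley
filtration so that a criterion from \cite{simon,ms} applies. The degree bound
has a separate proof, which divides the minimal generators into three types
and uses Farkas' lemma and a case analysis.

Here both theorems come from one description of the standard monomials,
Corollary~\ref{levels}, which we derive from the definitions in three short
lemmas. We use no result of \cite{ot} or \cite{ht}, no theory of standard
pairs or shellings, and no classification of the generators. Nor do we use
the Cohen-Macaulayness theorems of Hochster and Reisner. The only homological
input is that the depth of an extension of two modules is at least the
smaller of their depths.

The ingredients have the following sources. The term order is modeled on the
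construction of Ho\c{s}ten and Thomas, and Lemma~\ref{standard} is a form of
their description of the standard pairs. The plan of filtering by the
modules $R/P_k$ is that of \cite{ot}. Partitioning a cone into half-open
simplicial cones by a generic vector is a technique of K\"oppe and
Verdoolaege \cite[\S 2]{kv}, used for Stanley decompositions of normal
semigroups in \cite{bis}; partitions coming from shellings go back to
Stanley \cite{stanley}. Our ordering of the cones is the line shelling of
Bruggesser and Mani \cite{bm} in dual form. What we add is the observation
that this one ordered partition already filters the quotient by the initial
ideal, and a short extremal argument that extracts the degree bound from it.
In related work, Brun and R\"omer \cite{br} describe the degenerations of
toric ideals attached to regular subdivisions, and Bruns and Ho\c{s}ten
\cite{bh} have announced Cohen-Macaulayness for initial ideals coming from
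``normal liftings''. We know the latter work only from its abstract.

\section{Background: A term order and its standard monomials}
\label{setup}

Throughout, $\A$ is $\Delta$-normal and
$V := \sigma_1 \cup \cdots \cup \sigma_s$ is the set of vertices of $\Delta$.
We may assume that all $w_j$ in (\ref{regular}) are positive. Indeed,
replacing $w_j$ by $w_j - \by_1 \cdot \ba_j$ and $\by_k$ by $\by_k - \by_1$
makes $\bw$ non-negative. We may then perturb $\bw$ slightly, since the
equations in (\ref{regular}) determine $\by_k$ as a linear function of $\bw$
and the inequalities are strict. Put
$$\varphi(\bb) := \max_{1 \leq k \leq s} \ \by_k \cdot \bb .$$

\begin{lemma} \label{convex}
Let $\bb \in \cone(\A)$. Then $\by_k \cdot \bb = \varphi(\bb)$ if and only if
$\bb \in C_k$, and $\varphi(\bb) > 0$ unless $\bb = \mathbf 0$. If $j \in V$
and $\ba_j \in C_k$, then $j \in \sigma_k$.
\end{lemma}

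\begin{proof}
Take any $l$ with $\bb \in C_l$ and write
$\bb = \sum_{i \in \sigma_l} \lambda_i \ba_i$ with $\lambda_i \geq 0$. By
(\ref{regular}),
$$\by_k \cdot \bb \ \leq \ \sum_{i \in \sigma_l} \lambda_i w_i
\ = \ \by_l \cdot \bb \qquad \text{for all } k.$$
So $\varphi(\bb) = \by_l \cdot \bb$, which is positive if
$\bb \neq \mathbf 0$. Equality holds for $k$ only if every $i$ with
$\lambda_i > 0$ lies in $\sigma_k$, and then $\bb \in C_k$. For the last
assertion take $\bb = \ba_j$ and $l$ with $j \in \sigma_l$.
\end{proof}

Let $\omega_j := \varphi(\ba_j)$. Define $\succ$ by attaching to $\bx^\bu$
the vector
$$\Big( \, \omega \cdot \bu, \ -\sum_{j \in V} u_j, \ u_1, \ldots, u_n \Big)$$
and comparing these vectors lexicographically. This is a term order: we have
$x_j \succ 1$ because either $\omega_j > 0$, or else $\ba_j = \mathbf 0$ and
$j \notin V$.

Set $J := \ini_\succ(I_\A)$. For $\bb \in \N\A$, let $m(\bb)$ be the smallest
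monomial $\bx^\bu$ with $\bA\bu = \bb$. Since $R/I_\A$ is $\N\A$-graded with
one-dimensional components, the $m(\bb)$ are exactly the \emph{standard
monomials}, that is, the monomials outside $J$. They form a $\K$-basis of
$R/J$, and their divisors are again standard. The next lemma is where
$\Delta$-normality enters.

\begin{lemma} \label{standard}
Let $\bb \in C_k \cap \Z\A$.
\begin{enumerate}
\item If $x_j$ divides $m(\bb)$, then $\ba_j \in C_k$.
\item If $i \in \sigma_k$, then $m(\bb + \ba_i) = x_i \, m(\bb)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Say that $\bu \in \N^n$ is \emph{carried by $C_k$} if $\ba_j \in C_k$
whenever $u_j > 0$. Write $\bb = \sum_{i \in \sigma_k} \lambda_i \ba_i$.
Applying $\Delta$-normality to
$\bb - \sum_{i \in \sigma_k} \lfloor \lambda_i \rfloor \ba_i$, we find
$\bv \in \N^n$ carried by $C_k$ with $\bA\bv = \bb$ and
$v_i \geq \lfloor \lambda_i \rfloor$ for all $i \in \sigma_k$.

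For any $\bu \in \N^n$ with $\bA\bu = \bb$, Lemma~\ref{convex} gives
$$\omega \cdot \bu \ = \ \sum_j u_j \varphi(\ba_j)
\ \geq \ \sum_j u_j \, \by_k \cdot \ba_j \ = \ \by_k \cdot \bb,$$
with equality exactly when $\bu$ is carried by $C_k$. Now let
$\bx^\bu = m(\bb)$. Since $\bx^\bu \preceq \bx^\bv$, it follows that
$\omega \cdot \bu = \omega \cdot \bv$ and that $\bu$ is carried by $C_k$.
This proves (1).

As the weights tie, $\sum_{j \in V} u_j \geq \sum_{j \in V} v_j$. By (1) and
Lemma~\ref{convex}, $u_j = 0$ for $j \in V \setminus \sigma_k$. For
$i \in \sigma_k$, (1) gives $\bb - u_i \ba_i \in C_k$, so
$u_i \leq \lfloor \lambda_i \rfloor \leq v_i$. Together these force
$u_i = \lfloor \lambda_i \rfloor$ for all $i \in \sigma_k$. Applied to
$\bb + \ba_i$, this formula shows that $x_i$ divides $m(\bb + \ba_i)$. The
quotient is a standard monomial of multidegree $\bb$, so it is $m(\bb)$.
\end{proof}

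\begin{example} \label{running}
Let
$$\bA = \left( \begin{array}{rrrrr}
1 & 1 & 1 & 1 & 1 \\ 1 & 0 & 2 & 0 & -1 \\ 0 & 0 & 0 & 1 & -1
\end{array} \right)$$
and let $\Delta$ have facets $\sigma_1 = \{2,3,4\}$, $\sigma_2 = \{2,3,5\}$,
$\sigma_3 = \{2,4,5\}$. Then (\ref{regular}) holds with $\bw = (2,1,1,1,2)$,
$\by_1 = (1,0,0)$, $\by_2 = (1,0,-1)$ and $\by_3 = (1,-1,0)$. The cone $C_3$
is unimodular and $\ba_1$ splits each of $C_1$ and $C_2$ into two unimodular
cones, so $\A$ is $\Delta$-normal. Here $\omega = (1,1,1,1,2)$. The monomials
$x_1^2$ and $x_2x_3$ have the same multidegree and weight. The second has
more vertex variables and is the standard one.
\end{example}

\section{Cohen-Macaulayness} \label{cmsection}

The vectors $\by_k$ are distinct and $\cone(\A)$ is full-dimensional. Hence
we can choose $\bq \in \cone(\A)$ and renumber the facets so that
$$\by_1 \cdot \bq \ > \ \by_2 \cdot \bq \ > \ \cdots \ > \ \by_s \cdot \bq .$$
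Write $\bq = \sum_{i \in \sigma_k} q_{ki} \ba_i$ and let
$N_k := \{ i \in \sigma_k : q_{ki} < 0 \}$. The sets
$$H_k := C_k \setminus (C_1 \cup \cdots \cup C_{k-1})$$
partition $\cone(\A)$. They are half-open simplicial cones:

\begin{lemma} \label{halfopen}
A point $\bb = \sum_{i \in \sigma_k} \lambda_i \ba_i$ of $C_k$ lies in $H_k$
if and only if $\lambda_i > 0$ for all $i \in N_k$.
\end{lemma}

\begin{proof}
For small $\varepsilon > 0$, the only index $l$ that maximizes
$\by_l \cdot (\bb + \varepsilon \bq)$ is the least index that maximizes
$\by_l \cdot \bb$. Both $\bb$ and $\bb + \varepsilon \bq$ lie in $\cone(\A)$.
So by Lemma~\ref{convex}, $\bb \in H_k$ if and only if
$\bb + \varepsilon \bq \in C_k$ for all small $\varepsilon > 0$. This means
that $\lambda_i + \varepsilon q_{ki} \geq 0$ for all $i \in \sigma_k$ and all
small $\varepsilon > 0$, which is the stated condition.
\end{proof}

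\begin{definition}
The \textbf{level} of a standard monomial $m(\bb)$ is the index $k$ with
$\bb \in H_k$. The \textbf{roots} of level $k$ are the monomials $m(\bp)$
with $\bp$ in the finite, non-empty set
$$B_k := \Z\A \cap \Big\{ \sum_{i \in \sigma_k} \lambda_i \ba_i \ : \
\lambda_i \in (0,1] \text{ for } i \in N_k, \ \
\lambda_i \in [0,1) \text{ for } i \notin N_k \Big\}.$$
\end{definition}

\begin{corollary} \label{levels}
\mbox{}
\begin{enumerate}
\item A divisor of a standard monomial of level $k$ has level at most $k$.
\item The standard monomials of level $k$ are exactly the products of a root
of level $k$ and a monomial in $\K[x_i : i \in \sigma_k]$, and each is such a
product in only one way.
\end{enumerate}
\end{corollary}

\begin{proof}
The multidegree of the divisor in (1) lies in $C_k$ by
Lemma~\ref{standard}(1). By Lemma~\ref{halfopen}, $H_k \cap \Z\A$ consists of
the points $\bp + \sum_{i \in \sigma_k} c_i \ba_i$ with $\bp \in B_k$ and
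$c_i \in \N$, each represented once. By Lemma~\ref{standard}(2), the standard
monomial of such a point is $m(\bp) \prod_{i \in \sigma_k} x_i^{c_i}$.
\end{proof}

\noindent \textbf{Example~\ref{running} continued.}
The vector $\bq = (3,2,1)$ orders the facets as listed, and gives
$N_1 = \emptyset$, $N_2 = \{5\}$ and $N_3 = \{4,5\}$. The roots are $1, x_1$
at level one, $x_5, x_1x_5$ at level two, and $x_4x_5$ at level three.

\begin{theorem} \label{cm}
If $\A$ is $\Delta$-normal and $\succ$ is the term order of
Section~\ref{setup}, then $\Delta_\succ = \Delta$ and
$R/\ini_\succ(I_\A)$ is Cohen-Macaulay.
\end{theorem}

\begin{proof}
Label a standard monomial $m$ by the pair $(k,e)$, where $k$ is its level and
$e$ is its total degree in the variables $x_j$ with $j \notin \sigma_k$.
Order the labels lexicographically. If $i \in \sigma_k$, then $x_i m$ is
standard and has the same label as $m$, by Corollary~\ref{levels}(2). In
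particular every label is that of a root, so there are finitely many. If
$j \notin \sigma_k$, then $x_j m$ lies in $J$ or has a larger label than $m$,
by Corollary~\ref{levels}(1).

Hence the standard monomials with label at least $(k,e)$ span an
$R$-submodule of $R/J$, and these submodules form a finite filtration of
$R/J$. The factor belonging to the label $(k,e)$ is annihilated by $P_k$. By
Corollary~\ref{levels}(2) it is free over $R/P_k = \K[x_i : i \in \sigma_k]$,
with the roots of label $(k,e)$ as a basis.

Every level has a root, so comparing supports gives
$\sqrt{J} = P_1 \cap \cdots \cap P_s$. Thus $\Delta_\succ = \Delta$ and
$\dim R/J = d$. Now localize at any maximal ideal containing $J$. Each factor
becomes zero or a free module over a regular local ring of dimension $d$, and
in the latter case it has depth $d$. For an exact sequence
$0 \to M' \to M \to M'' \to 0$ of finitely generated modules over a
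Noetherian local ring, $\depth M \geq \min(\depth M', \depth M'')$
\cite[Prop.~1.2.9]{brunsherzog}. So the localization of $R/J$ has depth at
least $d$, and $R/J$ is Cohen-Macaulay.
\end{proof}

\section{Degree Bounds} \label{degsection}

\begin{theorem} \label{bound}
If $\A$ is graded and $\Delta$-normal, then every binomial in the reduced
Gr\"obner basis of $I_\A$ for the term order of Theorem~\ref{cm} has degree
at most $d$.
\end{theorem}

\begin{proof}
We first show that every root has degree at most $d-1$. The linear form that
equals $1$ on $\A$ is non-negative at $\bq$, so
$\sum_{i \in \sigma_k} q_{ki} \geq 0$ and hence $N_k \neq \sigma_k$. For
$\bp = \sum_{i \in \sigma_k} \lambda_i \ba_i \in B_k$, the same form
therefore gives $\deg m(\bp) = \sum_{i \in \sigma_k} \lambda_i < d$.

The reduced Gr\"obner basis consists of the homogeneous binomials
$\bx^\bu - m(\bA\bu)$, where $\bx^\bu$ runs over the minimal monomial
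generators of $J$. Suppose that such a generator $g$ has degree greater than
$d$. The monomials $g/x_j$, for $x_j$ dividing $g$, are all standard. Choose
one whose level $k$ is as large as possible. It has degree at least $d$, so
it is not a root. By Corollary~\ref{levels}(2),
$$g/x_j = x_i m \quad \text{for some } i \in \sigma_k
\text{ and some standard monomial } m \text{ of level } k.$$
The standard monomial $g/x_i = x_j m$ has level at least $k$ by
Corollary~\ref{levels}(1), and at most $k$ by our choice. So its level is
$k$, and Corollary~\ref{levels}(2) shows that $g = x_i \cdot (g/x_i)$ is
standard. This contradicts $g \in J$.
\end{proof}

\noindent \textbf{Example~\ref{running} continued.}
From the five roots we read off
$J = \langle x_1^2, \, x_1x_4x_5, \, x_3x_4x_5 \rangle$. The reduced
Gr\"obner basis is
$$x_1^2 - x_2x_3, \qquad x_1x_4x_5 - x_2^3, \qquad x_3x_4x_5 - x_1x_2^2,$$
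so the bound $d = 3$ is attained.

\begin{remark}
The proof bounds the degrees by $D+1$, where $D$ is the largest degree of a
root. By Corollary~\ref{levels}(2), the common Hilbert series of $R/J$ and
$R/I_\A$ is $h(t)/(1-t)^d$, where $h(t)$ is the sum of $t^{\deg r}$ over all
roots $r$. Hence $D = \deg h$. The bound $\deg h + 1$ can also be deduced
from Theorem~\ref{cm} by a standard argument with Castelnuovo-Mumford
regularity; compare the bounds obtained from Stanley filtrations in
\cite{ms}.
\end{remark}

\end{document}
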